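\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\renewcommand{\S}{\mathfrak{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\IH}{\mathit{IH}}
\newcommand{\IC}{\mathit{IC}}

\begin{document}
\title{Separable Intervals in Classical Weyl Groups are Peck}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the upper and lower order ideals in weak order generated by a separable element of a Weyl group of classical type are strongly Sperner. This strengthens the rank-symmetry and rank-unimodality proved by Gaetz and Gao, and answers their question in types $A$, $B$, $C$ and $D$. In particular the weak orders of types $B_n$ and $D_n$, and all of their parabolic quotients, are Peck, which solves a problem of Bj\"orner for the remaining infinite families. The proof embeds modules over the nilCoxeter algebra in intersection cohomology groups.
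\end{abstract}
\maketitle

\section{Introduction and Preliminaries}\label{sec:intro}

Extending work of Wei \cite{Wei} on permutations, Gaetz and Gao \cite{GG1} introduced the \emph{separable} elements of a finite Weyl group $W$. Their main theorem says that for separable $w$ the weak order intervals $\Lambda_w=[\id,w]$ and $V_w=[w,w_0]$ are rank-symmetric and rank-unimodal, and that their rank generating functions multiply to that of $W$. They later lifted the product formula to a splitting of $W$ \cite{GG2}, and recently proved that such splittings characterize separable elements \cite{GG3}.

Much less is known beyond unimodality. In \cite[Question 3.10]{GG1} they asked whether $\Lambda_w$ and $V_w$ are strongly Sperner. The case $w=w_0$ is a problem raised by Bj\"orner \cite{Bj} in 1984. For the symmetric group it was solved in \cite{GG0} (see also \cite{HPSW}) by completing a weighted operator of Stanley \cite{St17} to an action of $\mathfrak{sl}_2$. Gaetz and Tung \cite{GT} extended this action to the intervals below $132$-avoiding permutations. To our knowledge the question has remained open for general separable permutations, and in types $B_n$ and $D_n$ even for $w=w_0$.

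In this paper we answer it affirmatively for every separable element in every classical type (Theorem \ref{thm:main}). Our method does not reach the four groups of types $F_4,E_6,E_7,E_8$. Like Stanley's proof for the strong order \cite{St80}, the argument rests on the hard Lefschetz theorem, but the varieties are not flag varieties. They are iterated fiber bundles mapping to Grassmannians, in the spirit of Zelevinsky's small resolutions \cite{Zel}.

The rest of Section \ref{sec:intro} collects background. Section \ref{sec:A} treats the symmetric group, which is also an ingredient in the other types. Section \ref{sec:main} states the main result. Section \ref{sec:BD} develops the geometry and algebra needed in types $B$ and $D$, and Section \ref{sec:proof} contains the proof.

\subsection{Peck posets}
A ranked poset is \emph{strongly Sperner} if, for each $k$, the maximum size of a union of $k$ antichains is attained by a union of $k$ ranks. It is \emph{Peck} if it is also rank-symmetric and rank-unimodal.

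Graded vector spaces are finite-dimensional over $\Q$ unless they are clearly not (as with polynomial rings). A graded space $M$ with an operator $U$ of degree one is \emph{Lefschetz of height $d$} if $U^{d-2i}:M_i\to M_{d-i}$ is bijective for all $i\le d/2$. Tensor products of Lefschetz spaces are Lefschetz, by the Clebsch--Gordan rule. A ranked poset $P$ is \emph{unitary Peck} if $\Q P$ is Lefschetz for the unweighted operator $p\mapsto\sum_{p\lessdot p'}p'$.

\begin{lemma}\label{lem:lef}
Suppose $M$ is a direct sum of Lefschetz spaces of heights at least $d$. Let $M'\subseteq M$ be a graded $U$-stable subspace with $\dim M'_i=\dim M'_{d-i}$ for all $i$. Then $M'$ is Lefschetz of height $d$, and it lies in the sum of the summands of height $d$.
\end{lemma}
\begin{proof}
The map $U^{d-2i}$ is injective on $M_i$, which gives the first claim. Thus $M'$ is generated under $U$ by elements of degrees $i\le d/2$ killed by $U^{d-2i+1}$. This operator is injective in degree $i$ on every summand of height greater than $d$.
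\end{proof}

\begin{lemma}\label{lem:peck}
Let $P$ be a poset of rank $d$ and let $M=\bigoplus_{p\in P}C_p$, where $C_p$ lies in degree $\operatorname{rank}(p)$ and all the $C_p$ have the same dimension $j>0$. If $UC_p\subseteq\bigoplus_{p\lessdot p'}C_{p'}$ for all $p$ and $M$ is Lefschetz of height $d$, then $P$ is Peck.
\end{lemma}
\begin{proof}
For $j=1$ this is \cite[Lemma 1.1]{St80}. In general that case shows that replacing each element of $P$ by $j$ incomparable copies gives a Peck poset. This replacement multiplies rank sizes by $j$, and turns a union of $k$ antichains into one that is $j$ times as large.
\end{proof}

\subsection{Separable elements and nilCoxeter algebras}
We follow \cite{BB} for Coxeter groups. Let $W$ have simple reflections $\Delta=\{s_i\}$, and order it by left weak order. For $J\subseteq\Delta$ write $w=w^Jw_J$ with $w^J\in W^J$ and $w_J\in W_J$. The definition in \cite{GG1} can be restated as follows. The element of the trivial group is separable, and otherwise $w$ is separable if there is a \emph{pivot} $s\in\Delta$ such that, for $J=\Delta\setminus\{s\}$, the element $w_J$ is separable and $w^J\in\{\id,w_0^J\}$. The pivot is \emph{empty} if $w^J=\id$ and \emph{full} otherwise. An element of a product is separable exactly when its components are.

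The \emph{nilCoxeter algebra} $\N(W)$ has a basis $\{u_w\}$, with $u_vu_w=u_{vw}$ if the lengths add and $u_vu_w=0$ if not. Put $u_i=u_{s_i}$ and $h_i(t)=1+tu_i$, so that $h_i(t)^{-1}=h_i(-t)$. We write $h_i$ for $h_i(t)$. Let $M_w$ be the graded left module obtained from $\N(W)$ by killing all $u_v$ with $v\notin\Lambda_w$. On it $\sum_iu_i$ is the unweighted operator of $\Lambda_w$.

For an empty pivot $s$ we have $M_w=M_{w_J}$, with $u_s$ acting by zero. For a full pivot, comparing inversion sets gives $\Lambda_w=W^J\Lambda_{w_J}$, so that
\[
M_w=\N(W)\otimes_{\N(W_J)}M_{w_J}.
\]

\subsection{Intersection cohomology}
Varieties are complex and cohomology is rational. We write $c_t$ for the Chern polynomial, and normalize $\IC_Z$ to be $\Q$ in degree zero on the smooth locus. All cohomology groups and stalks that occur below vanish in odd degrees, and \emph{we halve all degrees}. Let $\delta(z)$ be the top degree of the stalk of $\IC_Z$ at $z$.

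We use the decomposition theorem and the hard Lefschetz theorem for intersection cohomology \cite{BBD,dCM}, as well as their equivariant setting \cite{BL}. The following consequence is standard.

\begin{lemma}\label{lem:HL}
Let $f:Z\to Y$ be a morphism of projective varieties with $Z$ irreducible. Suppose that for every $a$,
\[
\dim\{(z,z'):f(z)=f(z'),\ \delta(z)+\delta(z')=a\}+a\le\dim Z.
\]
Then $\IH(Z)$ is Lefschetz of height $\dim Z$ for the pullback of any ample class.
\end{lemma}
\begin{proof}
Let $Z_a=\{z:\delta(z)=a\}$. The stalk of $Rf_*\IC_Z$ at $y$ has top degree at most $\max_a(a+\dim(Z_a\cap f^{-1}y))$. By hypothesis, the $y$ with $\dim(Z_a\cap f^{-1}y)=j$ form a set of dimension at most $\dim Z-2(a+j)$. So the self-dual complex $Rf_*\IC_Z[\dim Z]$ satisfies the support condition and is perverse. It is therefore a sum of intersection complexes with no further shifts, and hard Lefschetz applies to each.
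\end{proof}

\section{A Special Case: the Symmetric Group}\label{sec:A}

In $\N(\S_n)$ let $A(t)=h_1h_2\cdots h_{n-1}$. Its coefficients commute \cite{FS}, and its linear coefficient is $\sum_iu_i$.

\begin{definition}
A \emph{linear model} of rank $n$ is a smooth connected projective variety $Z$ with a morphism $z\mapsto S_z$ to the Grassmannian of $n$-planes in a space $\V$ of dimension $2n$, such that for all $\kappa$,
\[
\dim\{(z,z'):\dim(S_z\cap S_{z'})=\kappa\}\le\dim Z+\binom n2-\binom\kappa2 .
\]
\end{definition}

\begin{proposition}\label{prop:A}
For separable $w\in\S_n$ there are a linear model $Z$ of rank $n$ and dimension $\ell(w)$, and a graded isomorphism $M_w\cong H^*(Z)$ taking $A(t)$ to $c_t(S^*)$. In particular $\Lambda_w$ is unitary Peck.
\end{proposition}
\begin{proof}
The last claim follows from Lemma \ref{lem:HL} and the case $\kappa=n$ of the definition. For the rest we use induction, taking a point when $n=1$.

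Let $s_k$ be a pivot and put $l=n-k$. Let $Z_1,Z_2$ be models for the two components of $w_J\in\S_k\times\S_l$. Then $M_{w_J}\cong H^*(Z_1\times Z_2)$, with $A_1=h_1\cdots h_{k-1}$ acting as $c_t(S_1^*)$ and $A_2=h_{k+1}\cdots h_{n-1}$ as $c_t(S_2^*)$. Put $\V=\V_1\oplus\V_2$. For a pair of points of $Z_1\times Z_2$ write $\kappa_1=\dim(S_1\cap S_1')$ and $\kappa_2=\dim(S_2\cap S_2')$.

If the pivot is empty, take $Z=Z_1\times Z_2$ and $S=S_1\oplus S_2$. Then $\kappa=\kappa_1+\kappa_2$, and the required inequality reduces to $\kappa_1\kappa_2\le kl$.

If the pivot is full, put $B=S_1\oplus\V_2$. Let $Z\to Z_1\times Z_2$ be the Grassmannian bundle of $n$-planes $S$ with $S_2\subseteq S\subseteq B$. Its fibers have dimension $kl=\ell(w_0^J)$.

\emph{The isomorphism.} The ring $H^*(Z)$ is generated over $H^*(Z_1\times Z_2)$ by the coefficients of $\sigma(t)=c_t(S^*)$. The relations say that $\sigma A_2^{-1}$ has degree at most $k$ and $\sigma^{-1}A_1$ has degree at most $l$. In $\N(\S_n)$ we have
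\[
AA_2^{-1}=h_1(t)\cdots h_k(t),\qquad A^{-1}A_1=h_{n-1}(-t)\cdots h_k(-t).
\]
Hence $f(\sigma)\cdot m\mapsto f(A)\otimes m$, for $m\in M_{w_J}$ and $f$ a polynomial in the coefficients, is a well-defined map $H^*(Z)\to M_w$. The two sides have equal dimension, so it suffices to prove surjectivity.

Filtering $M_{w_J}$ by degree, we need only that the elements $f(A)$ span $\N(\S_n)\otimes_{\N(W_J)}\Q$. The coefficients of $u_v$, for $v\in W^J$, in $A(x_1)A(x_2)\cdots$ are Stanley symmetric functions of Grassmannian permutations or their inverses. These are distinct Schur functions \cite{St84,FS}. So they are linearly independent, and the $f(A)$ span.

\emph{The inequality.} Fix two points of $Z_1\times Z_2$. Since $\binom n2=\binom k2+\binom l2+kl$, it suffices to show that the pairs $(S,S')$ over them with $\dim(S\cap S')=\kappa$ have codimension at least $\binom\kappa2-\binom{\kappa_1}2-\binom{\kappa_2}2$. Put $K=S_2+S_2'$ and $C=B\cap B'$, and let
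\[
i=\dim (S\cap K)/S_2,\qquad j=\dim B/(S+C).
\]
The map $K/S_2\to B/S$ has kernel and cokernel of dimensions $i$ and $\kappa_2+i$. For $(S+K)/K\to B/C$ the dimensions are $\kappa_1+j-i$ and $j$. So prescribing $i$ and $j$ has codimension $i(\kappa_2+i)+j(\kappa_1+j-i)$.

The image of $S\cap C$ in $B'/S_2'$ has dimension $l+\kappa_1+j-\kappa_2-i$, and the $k$-plane $S'/S_2'$ must meet it in dimension $\kappa-\kappa_2-i$. This has codimension $(\kappa-\kappa_2-i)(\kappa-\kappa_1-j)$. The sum of the two codimensions exceeds $\binom\kappa2-\binom{\kappa_1}2-\binom{\kappa_2}2$ by
\[
\frac{\lambda(\lambda+1)}2+\frac{(i-j)^2+i+j}2\ge0,\qquad\text{where }\lambda=\kappa-\kappa_1-\kappa_2-i-j.\qedhere
\]
\end{proof}

\section{Separable intervals are Peck}\label{sec:main}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $W$ be a finite Weyl group with no factor of type $F_4$, $E_6$, $E_7$ or $E_8$, and let $w\in W$ be separable. Then $\Lambda_w$ and $V_w$ are Peck. If every factor has type $A$, $B$ or $C$, they are unitary Peck.
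\end{theorem}

The elements $w_0^J$ are separable and $\Lambda_{w_0^J}=W^J$ \cite{GG1}, so we obtain the following.

\begin{corollary}\label{cor:bjorner}
The weak order on the Weyl groups of types $B_n$ and $D_n$, and on each of their parabolic quotients, is strongly Sperner.
\end{corollary}

What remains of the question of Gaetz and Gao is a finite problem, which we have not solved. Our proof uses commuting families in the nilCoxeter algebra for which we know no suitable exceptional analog.

\begin{question}
Are $\Lambda_w$ and $V_w$ Peck for separable $w$ in types $F_4,E_6,E_7,E_8$?
\end{question}

\section{Types $B$ and $D$}\label{sec:BD}

Let $W_n$ be the Weyl group of type $B_n$ (put $\epsilon=1$) or $D_n$ (put $\epsilon=0$ and assume $n\ge2$), acting by signed permutations. Let $W_0$ be trivial, and let $\tau$ change the sign of the first coordinate. The generators are $s_i=(i\ \,i{+}1)$ for $1\le i<n$, together with $s_0=\tau$ in type $B$ and $s_0=\tau s_1\tau$ in type $D$. Define $T_0=1$ and
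\[
T_n(t)=\begin{cases}h_{n-1}\cdots h_1h_0h_0h_1\cdots h_{n-1}&\text{in type }B,\\
h_{n-1}\cdots h_2h_1h_0h_2\cdots h_{n-1}&\text{in type }D.\end{cases}
\]
The coefficients of $T_n(t)$ commute \cite{FK,Lam}.

A \emph{Chern module} of rank $\rho$ is a graded space with a polynomial $T(t)$ of degree at most $\rho$ and constant term $1$, whose coefficients are commuting operators, that of $t^j$ having degree $j$. We always take $U$ to be half the linear coefficient. Every graded $\N(W_n)$-module is a Chern module of rank $2n+\epsilon$. On it $U=\sum_iu_i$ in type $B$, and $U=\frac12(u_0+u_1)+\sum_{i\ge2}u_i$ in type $D$.

Let $0\le m<n$, with $m\neq1$ in type $D$, and put $k=n-m$ and $J=\Delta\setminus\{s_m\}$. Then $W_J=W_m\times\S_k$, and we write $A(t)=h_{m+1}\cdots h_{n-1}$. A \emph{step} from $W_m$ to $W_n$ is a separable $\pi\in\S_k$ together with a label, empty or full. It defines a functor $\F$ from $\N(W_m)$-modules to $\N(W_n)$-modules:
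\[
\F(M)=\begin{cases}M\otimes M_\pi,\text{ with }u_m\text{ acting by zero}&\text{(empty)},\\
\N(W_n)\otimes_{\N(W_J)}(M\otimes M_\pi)&\text{(full)}.\end{cases}
\]
The \emph{length} of the step is $\ell(\pi)$ or $\ell(\pi)+\ell(w_0^J)$ respectively. We will embed $\F(M)$ in a Chern module $\G(M)$ which has a geometric meaning.

\subsection{Maximal isotropic subspaces}
For maximal isotropic subspaces of an even-dimensional quadratic space, let $d(L,L')=\dim L/(L\cap L')$. Each hyperplane of $L$ lies in exactly one other maximal isotropic subspace. A \emph{walk} is a sequence of maximal isotropic subspaces in which consecutive terms have distance one. The walks with a given start and length form a tower of projective bundles.

\begin{lemma}\label{lem:walk}
Fix $L_0,L_0'$ with $\dim(L_0\cap L_0')=e_0$. Among pairs of walks of lengths $a,a'$ starting at $L_0,L_0'$, those whose endpoints meet in dimension $e$ have codimension at least
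\[
qe-\binom{q+1}2,\qquad\text{where }2q=e-e_0+a+a'.
\]
The same bound holds among pairs $(L,L')$ with $d(L,L_0)=a$ and $d(L',L_0')=a'$.
\end{lemma}
\begin{proof}
Make the $a+a'$ moves one at a time. Each changes the dimension of the intersection by $\pm1$, so exactly $q$ of them raise it. A move raises it from $i$ only if the chosen hyperplane contains the intersection, a condition of codimension $i$. The $j$-th raising move from the end starts at a value $i\ge e-j$. Summing over $j$ gives the bound.

The walks ending at distances $a,a'$ form a dense open set, which is fibered in flag varieties over the pairs $(L,L')$. This gives the second statement.
\end{proof}

Let $E$ have dimension $r$, and let $G$ be the stabilizer of $E$ in the orthogonal group of $E\oplus E^*$. The ring $H_G=H^*(BG)$ is the polynomial ring on the coefficients of $c_t(E^*)$. For $0\le l\le r$ let $F_l$ be the variety of walks $E=E_0,E_1,\dots,E_l$. With $z_i=c_1(E_{i-1}/(E_{i-1}\cap E_i))$ we have
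\begin{equation}\label{eq:chern}
c_t(E_l^*)=c_t(E^*)\prod_{i=1}^l\frac{1+tz_i}{1-tz_i},\qquad c_r(E_l)=\pm c_r(E).
\end{equation}
Let $X_l$ be the variety of endpoints $E_l$, and $p:F_l\to X_l$ the projection. Then $\dim X_l=\binom r2-\binom{r-l}2$. The $G$-orbits on $X_l$ are the sets $O_g=\{L:d(L,E)=l-2g\}$. They are affine bundles over Grassmannians, and $\overline{O_g}=X_{l-2g}$.

\begin{lemma}\label{lem:X}
\leavevmode
\begin{enumerate}
\item On $O_g\subseteq X_l$ we have $\delta=2g\lfloor(r-l)/2\rfloor$.
\item The $H_G$-module $\IH_G(X_l)$ is free, and there is a graded $H^*_G(X_l)$-linear map $H_G^*(F_l)\to\IH_G(X_l)$ with the following property. After forgetting equivariance, it is the projection onto the first summand of a decomposition $H^*(F_l)=\IH(X_l)\oplus H'$, where $H'$ is a sum of Lefschetz spaces for $c_1(E_l^*)$ of heights greater than $\dim X_l$.
\end{enumerate}
\end{lemma}
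\begin{proof}
Near $O_g$, the variety $X_l$ is the product of a smooth variety and the variety of skew-symmetric matrices of size $N=r-l+2g$ and rank at most $2g$. The stalk of the latter at the origin has Poincar\'e polynomial $\binom{\lfloor N/2\rfloor}{g}_{q^2}$ in our grading \cite{Boe}, \cite[Section 6]{LR}. This gives (1).

By the equivariant decomposition theorem, $Rp_*\Q$ is a sum of complexes $\IC_{X_{l-2g}}$ with degrees raised by integers $s\ge0$. Such a summand contributes a Lefschetz space of height $\dim X_{l-2g}+2s$. By Verdier duality the shift $\dim F_l-\dim X_{l-2g}-s$ also occurs, and it cannot exceed the dimension of the fibers over $O_g$. So by Lemma \ref{lem:walk},
\[
s\ge\operatorname{codim}p^{-1}(O_g)\ge g(r-l+2g)-\binom{g+1}2 .
\]
Hence the height is at least $\dim X_l+g^2$, and equals $\dim X_l$ only if $g=s=0$. There is exactly one such summand because $F_l$ is connected, and we project onto it. Freeness holds because $\IH(X_l)$, being a summand of $H^*(F_l)$, vanishes in odd degrees.
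\end{proof}

\subsection{Orthogonal models}
Fix a step, and put $\rho_1=2m+\epsilon$, $r=\rho_1+k$ and $\rho=\rho_1+2k$. Let $\mathcal L=\{k,k-1\}$ in type $D$ when $m\ge2$, and $\mathcal L=\{k\}$ otherwise. Write $M\langle j\rangle$ for $M$ with degrees raised by $j$.

For a Chern module $M$ of rank $\rho_1$ we define a Chern module $\G(M)$ of rank $\rho$. For an empty step it is $M\otimes M_\pi$ with the polynomial $A(-t)^{-1}T(t)A(t)$. For a full step, let $H_G$ act on $M\otimes M_\pi$ by $c_t(E^*)\mapsto T(t)A(t)^{-1}$, and put
\[
\G(M)=\bigoplus_{l\in\mathcal L}\IH_G(X_l)\otimes_{H_G}(M\otimes M_\pi)\langle m(k-l)\rangle,
\]
with the polynomial $A(t)c_t(E_l^*)$ on the $l$-th summand. The functor $\G$ is exact. Note that
\[
D:=\dim X_k=k\rho_1+\binom k2=\ell(w_0^J),\qquad \dim X_l+2m(k-l)=D\quad(l\in\mathcal L).
\]

\begin{definition}
Let $\nu(e)=(e-1)^2/4$. An \emph{orthogonal model} of rank $\rho$ is an irreducible projective variety $Z$ with a morphism $z\mapsto L_z$ to the maximal isotropic subspaces of a quadratic space of dimension $2\rho$, such that for all $e$ and $a$,
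\[
\dim\{(z,z'):\dim(L_z\cap L_{z'})=e,\ \delta(z)+\delta(z')=a\}+a\le\dim Z+\nu(\rho)-\nu(e).
\]
A Chern module of rank $\rho$ is \emph{geometric of height $d$} if it is a direct sum of modules $\IH(Z)\langle j\rangle$, where $Z$ is an orthogonal model of rank $\rho$, $T(t)=c_t(L^*)$, and $\dim Z+2j=d$.
\end{definition}

By Lemma \ref{lem:HL} and the case $e=\rho$, a geometric module of height $d$ is Lefschetz of height $d$.

\begin{proposition}\label{prop:geom}
If $M$ is geometric of height $d$, then $\G(M)$ is geometric of height $d$ plus the length of the step.
\end{proposition}
\begin{proof}
We may assume that $M=\IH(Z_1)$ for an orthogonal model $(Z_1,L_1)$ of rank $\rho_1$. Let $(Z_2,S\subseteq\V)$ be the linear model for $\pi$ from Proposition \ref{prop:A}. Enlarge the quadratic space of $Z_1$ by adding $\V\oplus\V^*$. For a pair of points of $Z_1\times Z_2$ write $e_1=\dim(L_1\cap L_1')$ and $\kappa=\dim(S\cap S')$. We will use the identity
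\begin{equation}\label{eq:nu}
\nu(e_1+2\kappa)-\nu(e_1)-\binom\kappa2=\kappa e_1+\binom\kappa2 .
\end{equation}

For an empty step take $Z=Z_1\times Z_2$ and $L=L_1\oplus S\oplus S^\circ$, where $S^\circ\subseteq\V^*$ is the annihilator. Then $\IH(Z)=\G(M)$ and $e=e_1+2\kappa$. The required inequality follows from \eqref{eq:nu}, since $e_1\le\rho_1$ and $\kappa\le k$.

For a full step fix $l\in\mathcal L$ and put $L_0=L_1\oplus\V$. Let $Z\to Z_1\times Z_2$ be the bundle of all maximal isotropic $L\supseteq S$ with $d(L,L_0)\in\{l,l-2,\dots\}$. It is the bundle with fiber $X_l$ associated with the pair $L_0/S\subseteq S^\perp/S$. By the equivariant K\"unneth formula, $\IH(Z)=\IH_G(X_l)\otimes_{H_G}(M\otimes M_\pi)$, and $c_t(L^*)=A(t)c_t(E_l^*)$. It remains to prove that $Z$ is an orthogonal model.

Fix two points of $Z_1\times Z_2$. Stratify the fibers over them by $c=k-d(L,L_0)$ and $c'=k-d(L',L_0')$, and put $h=(c+c')/2$. The stratum $c$ has dimension $D-c\rho_1-\binom c2$. By Lemma \ref{lem:X}(1) it contributes $m(c-k+l)$ to $\delta$, which is at most $\rho_1(c-k+l)/2$. Also $\dim X_l=D-(k-l)\rho_1$, and $\nu(\rho)-\nu(\rho_1)-\binom k2=D$ by \eqref{eq:nu}. Let $\gamma$ be the codimension, in the product of the two strata, of the locus $\dim(L\cap L')=e$. Using the inequalities for $Z_1$ and $Z_2$, we see that it suffices to prove
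\begin{equation}\label{eq:goal}
\gamma+h\rho_1+\binom c2+\binom{c'}2+\binom\kappa2\ge\nu(e)-\nu(e_1).
\end{equation}

Let $K=S+S'$, which lies in $L_0\cap L_0'$. Write $\bar L=((L\cap K^\perp)+K)/K$ for the reduction of $L$ to $K^\perp/K$. It has dimension $\rho_1+\kappa$, and $\dim(\bar L_0\cap\bar L_0')=e_1+\kappa$. Let $b$ and $a$ be the dimensions of the kernel and cokernel of $K/S\to L_0/(L\cap L_0)$. Then
\[
b=\dim(L\cap K)/S=a+c-\kappa,\qquad a=d(\bar L,\bar L_0),
\]
and prescribing $b$ has codimension $ab$. Define $a',b'$ likewise.

The map $L\cap L'\to\bar L\cap\bar L'$ is onto, because $L\supseteq S$ and $L'\supseteq S'$. Its kernel $L\cap L'\cap K$ has dimension $\kappa+b+b'$. So $\bar e=\dim(\bar L\cap\bar L')$ equals $e-\kappa-b-b'$. Defining $q$ by the first equation below, we get the second:
\[
\bar e=e_1+\kappa+2q-a-a',\qquad e=e_1+2q+2h.
\]
For fixed $b$ and $c$, the map $L\mapsto\bar L$ has equidimensional fibers, since the stabilizer of $(S,K,L_0)$ is transitive on its target. Thus by Lemma \ref{lem:walk}, each piece of our locus with fixed $b,b'$ has codimension at least $ab+a'b'+q\bar e-\binom{q+1}2$.

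Substitute this for $\gamma$, and put $\lambda=a+a'-\kappa-q$ and $j=\rho_1+\kappa-\bar e\ge0$. Expanding, the left side of \eqref{eq:goal} minus the right side is
\[
\frac{\lambda^2+q-\kappa+2hj}2+\frac{(a-a')^2+(b-b')^2}4 .
\]
If $j=0$, then $q-\kappa=\lambda+\rho_1-e_1\ge\lambda$. If $j\ge1$, then $q-\kappa+2hj\ge q-\kappa+2h=b+b'-\lambda\ge-\lambda$. Since $\lambda^2\pm\lambda\ge0$ for integers $\lambda$, this proves \eqref{eq:goal}.
\end{proof}

\subsection{The embedding}
We recall the Schubert polynomials of Billey and Haiman \cite{BH}, in the nilCoxeter form of \cite{FK,Lam} and with the conventions of \cite{IMN}. Let $R=\Q[p_1,p_3,\dots][y_1,y_2,\dots]$, where the $p_j$ are the power sums in $x=(x_1,x_2,\dots)$. Signed permutations act on $R$: for $i\ge1$ the generator $s_i$ exchanges $y_i$ and $y_{i+1}$, and
\[
\tau f(x;y_1,y_2,\dots)=f(y_1,x;-y_1,y_2,\dots).
\]
Let $\partial_i=(1-s_i)/\alpha_i$, where $\alpha_i=y_i-y_{i+1}$ for $i\ge1$, and $\alpha_0$ is $-2y_1$ in type $B$ and $-y_1-y_2$ in type $D$. Define $\partial_w$ using a reduced word. Put
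\[
\mathbf S_a=\prod_{j=a}^{n-1}h_{n-1}(y_j)\cdots h_j(y_j),\qquad
\mathbf C_n=T_n(x_1)T_n(x_2)\cdots\,\mathbf S_1=\sum_{w\in W_n}\mathfrak C_wu_w ,
\]
with the factors of $\mathbf S_a$ in increasing order of $j$. We use the following facts. The polynomials $\mathfrak C_w$ do not depend on $n$, and for $w\in\bigcup_nW_n$ they form a basis of $R$. We have $\partial_i\mathfrak C_w=\mathfrak C_{ws_i}$ if $ws_i<w$, and $\partial_i\mathfrak C_w=0$ otherwise. Likewise $\partial_i\mathbf S_a=\mathbf S_au_i$ for $a\le i<n$, and $\mathbf S_a$ has degree at most $n-j$ in $y_j$ \cite{FS}.

\begin{proposition}\label{prop:embed}
Consider any step other than an empty step with $m=0$ in type $D$. For every graded $\N(W_m)$-module $M$ there is an injection of Chern modules $\F(M)\hookrightarrow\G(M)$.
\end{proposition}
\begin{proof}
For an empty step the two modules are equal, since setting $u_m=0$ in $T_n(t)$ gives $A(-t)^{-1}T_m(t)A(t)$. So let the step be full. Let $H_G$ act on $\N(W_J)$ by left multiplication, through $c_t(E^*)\mapsto T_m(t)A(t)^{-1}$, and put
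\[
\mathcal T=\bigoplus_{l\in\mathcal L}H_G^*(F_l)\otimes_{H_G}\N(W_J)\langle m(k-l)\rangle .
\]
We use the generating function of the theta polynomials of \cite{BKT},
\[
\vartheta(z)=\prod_i\frac{1+x_iz}{1-x_iz}\prod_{j=1}^m(1+y_jz),
\]
which is fixed by all $s_i$ with $i\ne m$. Define $\mathbf K\in R\otimes\mathcal T$ to have $l$-th component
\[
\mathbf K_l=(y_1\cdots y_m)^{k-l}\,\vartheta(z_1)\cdots\vartheta(z_l)\otimes\mathbf C_m\mathbf S_{m+1}.
\]
In type $D$ the monomial $y_1\cdots y_m$ is also fixed by these $s_i$. Hence $\partial_i\mathbf K=\mathbf Ku_i$ for $s_i\in J$, and $\partial_i\mathbf K=0$ for $i\ge n$.

\medskip\noindent\textbf{Claim 1:} \emph{$\partial_w\mathbf K=0$ for all $w\notin W_n$.}

Let $w$ be a shortest counterexample. By the identities just noted, its only right descent is $s_m$. By minimality, removing any left descent gives an element of $W_n$. It follows that $s_n$ is the only left descent, so $w\in W_{n+1}$ is minimal in the coset $W_nw$. The list of these coset representatives leaves two possibilities.

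The first is $w=s_ns_{n-1}\cdots s_m$ with $m\ge1$. Now $\mathbf K$ has degree at most $n-j$ in $y_j$ for $m\le j\le n$, and does not involve $y_{n+1}$. The operators $\partial_m,\dots,\partial_{n-1}$ preserve these conditions, so $\partial_w\mathbf K=0$.

The second is that $w$ has length $r$, and equals $s_n\cdots s_{m+1}\sigma$ in type $B$ and $\tau s_n\cdots s_{m+1}\sigma$ in type $D$. Here $\sigma$ changes the sign of coordinate $m+1$. Write $t=y_{m+1}$, so that $\sigma$ acts by $(x;t)\mapsto(t,x;-t)$. Since $\mathbf S_{m+1}=A(-t)^{-1}\mathbf S_{m+2}$, equation \eqref{eq:chern} gives
\[
\sigma\mathbf K_l=c_t(E_l^*)\cdot(y_1\cdots y_m)^{k-l}\,\vartheta(z_1)\cdots\vartheta(z_l)\otimes\mathbf C_m\mathbf S_{m+2}.
\]
This has degree less than $r$ in $t$: the coefficient $c_r(E_l^*)=\pm c_r(E^*)$ acts by zero, because $T_m(t)A(t)^{-1}$ has degree less than $r$. Thus $w\mathbf K$ has degree less than $r$ in $y_{n+1}$.

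On the other hand, substituting $s_i=1-\alpha_i\partial_i$ in a reduced word gives $w=\sum_vf_v\partial_v$. The sum is over $v$ below $w$ in strong order, and $f_v\in\Q[y]$ has degree $\ell(v)$. Up to sign $f_w$ is the product of the left inversions of $w$, each of which involves $y_{n+1}$. For $v\neq w$, either $v\in W_n$ and $\partial_v\mathbf K$ does not involve $y_{n+1}$, or $\partial_v\mathbf K=0$ by minimality. So $f_w\partial_w\mathbf K$ has degree less than $r$ in $y_{n+1}$, which forces $\partial_w\mathbf K=0$. This proves Claim 1.

\medskip
By Claim 1, $\mathbf K=\sum_{w\in W_n}\mathfrak C_w\otimes\psi(u_w)$ for a graded linear map $\psi:\N(W_n)\to\mathcal T$. Applying $\partial_i$ for $s_i\in J$ shows that $\psi$ is right $\N(W_J)$-linear. Substituting $(t,x)$ for $x$ shows that $\psi$ takes left multiplication by $T_n(t)$ to $A(t)c_t(E_l^*)$. For every graded $\N(W_J)$-module $M'$, the map $\psi$ and Lemma \ref{lem:X}(2) now give a natural map
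\begin{equation}\label{eq:map}
\N(W_n)\otimes_{\N(W_J)}M'\longrightarrow\bigoplus_{l\in\mathcal L}\IH_G(X_l)\otimes_{H_G}M'\langle m(k-l)\rangle .
\end{equation}
For $M'=M\otimes M_\pi$ this is a map of Chern modules $\F(M)\to\G(M)$. Both sides are exact in $M'$, and $M'$ has a filtration by trivial modules. So it suffices to prove that \eqref{eq:map} is injective for $M'=\Q$.

\medskip\noindent\textbf{Claim 2:} \emph{The map $\bar\psi:\N(W_n)\otimes_{\N(W_J)}\Q\to\bigoplus_lH^*(F_l)\langle m(k-l)\rangle$ induced by $\psi$ is injective.}

Its rank is the dimension of the space $R'\subseteq R$ spanned by the values of linear functionals on the classes $(y_1\cdots y_m)^{k-l}\vartheta(z_1)\cdots\vartheta(z_l)\in R\otimes H^*(F_l)$. The walks with $E_2=E_4=\dots=E_{2g}=E$ form a subvariety $(\mathbb P^{r-1})^g\times F_{l-2g}$, on which $z_{2i}=-z_{2i-1}$ for $i\le g$. We have $\vartheta(z)\vartheta(-z)=\prod_j(1-y_j^2z^2)$ and $2m<r$. So the projective spaces contribute an arbitrary product of at most $g$ elementary symmetric polynomials in $y_1^2,\dots,y_m^2$.

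On $F_{l'}$, where $l'=l-2g$, iterating the projective bundle formula as in \cite{Kaz,AF} gives
\[
\int_{F_{l'}}f(z)=[z_1^{r-1}\cdots z_{l'}^{r-1}]\ f(z)\prod_{i<j}\frac{1-z_i/z_j}{1+z_i/z_j},
\]
expanded in powers of $z_i/z_j$. Let $\mu$ be a strict partition with $l'$ or $l'-1$ parts, all less than $r$. Take $f=\prod_i\vartheta(z_i)z_i^{r-1-\mu_{l'+1-i}}$. By the raising operator formula \cite[III.8]{Mac}, the integral specializes at $y=0$ to the Schur $Q$-function $Q_\mu$.

The elements of $R'$ so obtained are linearly independent, as one sees from their terms of lowest degree in $y$. For each $l$ their number is
\[
\sum_{j\le l}\binom{r-1}j\binom{m+\lfloor(l-j)/2\rfloor}m=[t^l]\frac{(1+t)^r}{(1-t^2)^{m+1}} .
\]
In type $D$ with $m=0$ this is $2^{k-1}$. In all other cases the sum over $l\in\mathcal L$ is
\[
[t^k]\frac{(1+t)^{n}}{(1-t)^{m+1}}=2^k\binom nk .
\]
In each case the total is $|W^J|$, which proves Claim 2.

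\medskip
Finally, $W^J$ is rank-symmetric of rank $D$. By Lemmas \ref{lem:lef} and \ref{lem:X}(2), the image of $\bar\psi$ lies in the summands $\IH(X_l)\langle m(k-l)\rangle$. So \eqref{eq:map} is injective for $M'=\Q$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $w\in W_n$ be separable. Choosing pivots repeatedly gives steps leading from $W_0$ to $W_n$, of total length $\ell(w)$, with
\[
M_w=\F_N\cdots\F_1(\Q).
\]
In type $D$ the last pivot chosen might be $s_1$ rather than $s_0$. In that case we first replace $w$ by $\tau w\tau$, which does not change the poset $\Lambda_w$.

\subsection{Type $B$, and type $D$ with a full first step}\label{sec:easy}
Here Proposition \ref{prop:embed} applies to every step. As the $\G_i$ are exact, $M_w$ embeds in $\G_N\cdots\G_1(\Q)$. A point is an orthogonal model of rank $\epsilon$, so this module is Lefschetz of height $\ell(w)$ by Proposition \ref{prop:geom}. Since $\Lambda_w$ is rank-symmetric \cite{GG1}, Lemma \ref{lem:lef} shows that $M_w$ is Lefschetz. Thus $\Lambda_w$ is Peck, and in type $B$ it is unitary Peck.

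\subsection{Type $D$ with an empty first step}\label{sec:D}
Let the first step lead to $W_m$, with $\pi\in\S_m$. Write $\F$ and $\G$ for the composites over the remaining steps. We will use an operator with $2\times2$ matrix weights.

For $\lambda\in\Q$ consider the idempotents of rank one
\[
P=\begin{pmatrix}1&0\\ \lambda&0\end{pmatrix},\qquad Q=\begin{pmatrix}0&\lambda\\0&1\end{pmatrix}.
\]
Make $\widetilde M=\Q^2\otimes M_\pi$ an $\N(W_m)$-module by letting $u_0$ act as $P\otimes u_1$, $u_1$ as $Q\otimes u_1$, and $u_i$ as $1\otimes u_i$ for $i\ge2$. The braid relations hold because $P$ and $Q$ are idempotent and $u_1^2=0$.

The matrix $P+Q$ is diagonalizable with eigenvalues $1\pm\lambda$. So as a Chern module $\widetilde M=M^{[1+\lambda]}\oplus M^{[1-\lambda]}$, where $M^{[b]}$ is $M_\pi$ with the polynomial
\[
h_{m-1}(t)\cdots h_2(t)\,h_1(bt)\,h_2(t)\cdots h_{m-1}(t).
\]
Now $M^{[2]}=\G_1(\Q)$, so $\G(M^{[2]})$ is Lefschetz of height $\ell(w)$ by Proposition \ref{prop:geom}. Choosing bases of the free modules $\IH_G(X_l)$ identifies all the $\G(M^{[b]})$ with one graded space, on which $U$ depends polynomially on $b$. Hence $\G(M^{[b]})$ is Lefschetz for all but finitely many $b$, and we fix $\lambda$ so that $\G(\widetilde M)$ is Lefschetz. By Proposition \ref{prop:embed}, $\F(\widetilde M)$ embeds in $\G(\widetilde M)$. Its graded dimension is twice that of $M_w$, so it is Lefschetz by Lemma \ref{lem:lef}.

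It remains to decompose $\F(\widetilde M)$ as in Lemma \ref{lem:peck}. By induction on the steps, there is a set $\mathcal Y$ of minimal representatives for cosets $gW_m$, stable under $g\mapsto\bar g=\tau g\tau$, such that
\[
\Lambda_w=\mathcal Y\Lambda_\pi,\qquad\F(\widetilde M)=\bigoplus_{g\in\mathcal Y}u_g\otimes\widetilde M .
\]
The generator $u_i$ acts on $u_g\otimes\widetilde M$ in one of three ways. If $g\lessdot s_ig\in\mathcal Y$, it moves this summand to $u_{s_ig}\otimes\widetilde M$. If $s_ig=gs_j$ with $j<m$, it acts as $u_j$ on $\widetilde M$, and we say that $g$ has a \emph{$j$-loop}. Otherwise it acts by zero. The involution $g\mapsto\bar g$ exchanges $0$-loops with $1$-loops, preserves the other loops, and preserves the coefficients of $U$.

Each $g\in\mathcal Y$ satisfies $|g(1)|<g(2)$. Call $g$ \emph{positive} if $g(1)>1$, \emph{negative} if $g(1)<-1$, and \emph{neutral} otherwise. The involution fixes the neutral elements and exchanges positive with negative ones. No cover relation joins a positive element to a negative one. A negative $g$ has no $1$-loop, because it sends the simple root $e_2-e_1$ to $e_{g(2)}+e_{|g(1)|}$, which is not simple. By symmetry a positive $g$ has no $0$-loop.

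For $v\in\Lambda_\pi$ put $C_{gv}=u_g\otimes\Q^2\otimes u_v$ if $g$ is neutral. If $g$ is positive, put
\begin{align*}
C_{gv}&=(u_g\otimes\operatorname{im}Q\ \oplus\ u_{\bar g}\otimes\operatorname{im}P)\otimes u_v,\\
C_{\bar gv}&=(u_g\otimes\ker Q\ \oplus\ u_{\bar g}\otimes\ker P)\otimes u_v .
\end{align*}
These planes decompose $\F(\widetilde M)$. We check that each part of $U$ sends $C_p$ into the planes of elements covering $p$.
\begin{itemize}
\item A cover $g\lessdot g'$ of positive elements, together with its mirror image, sends $C_{gv}$ to $C_{g'v}$ and $C_{\bar gv}$ to $C_{\bar g'v}$.
\item A neutral element that covers, or is covered by, one of $g,\bar g$ is related in the same way to the other. So covers involving neutral elements impose no condition.
\item The $j$-loops with $j\ge2$ occur at $g$ and $\bar g$ together and act by the same scalar on both copies of $\Q^2$. They send $C_{gv}$ to $C_{gs_jv}$ and $C_{\bar gv}$ to $C_{\bar gs_jv}$.
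\item A neutral $g$ has a $0$-loop exactly when it has a $1$-loop, and these send $C_{gv}$ to $C_{gs_1v}$.
\item A $1$-loop at a positive $g$, together with the $0$-loop at $\bar g$, sends $C_{gv}$ to $C_{gs_1v}$ and kills $C_{\bar gv}$.
\end{itemize}
Here a loop acts by zero unless it leads from $v$ to a cover of $v$ in $\Lambda_\pi$. Lemma \ref{lem:peck} now shows that $\Lambda_w$ is Peck.

\subsection{Completing the proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $v\mapsto w_0v$ is an anti-isomorphism from $V_w$ to $\Lambda_{w_0w}$, and $w_0w$ is separable \cite[Proposition 3.5]{GG1}. So it suffices to treat $\Lambda_w$.

Type $A$ is Proposition \ref{prop:A}. Types $B$ and $C$ have the same Coxeter system and the same separable elements, and Sections \ref{sec:easy} and \ref{sec:D} cover these and type $D$. In type $G_2$, the poset $\Lambda_w$ is a chain unless $w=w_0$, when it is a union of two disjoint symmetric chains. Moving up along these chains is a Lefschetz operator.

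For reducible $W$, the poset $\Lambda_w$ is the product of the intervals for the components of $w$. We apply Lemma \ref{lem:peck} to the tensor product of the Lefschetz spaces found above. If all the operators are unweighted, so is the operator on the product.
\end{proof}

\end{document}
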